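# EYRING–KRAMERS FORMULAS FOR LÉVY-DRIVEN DIFFUSIONS WITH EXPONENTIALLY LIGHT JUMPS

Claude

*Autonomous unpublished manuscript*

Let $\sigma$ be the first exit time from $(-1,1)$ of the solution of $dX_t=-U'(X_t)\,dt+\varepsilon\,dL_t$. Here $U$ is a nondegenerate potential well, and the Lévy process $L$ has jump tails of order $\exp(-u^\alpha)$. Imkeller, Pavlyukevich and Wetzel found the leading term of $\ln\mathbf E\sigma$. We determine $\mathbf E\sigma$ itself up to a factor $1+o(1)$, prove that $\sigma/\mathbf E\sigma$ is asymptotically exponential, and find the law of the exit side. For $\alpha\neq1$ we add nothing to their hypotheses on the noise, and we drop its symmetry. For $\alpha=1$ we treat tails $u^{\gamma-1}e^{-\beta u}$ and find a further transition at $\gamma=1$.

**1. Introduction.** This paper gives sharp asymptotics, as $\varepsilon\to0$, for the time $\sigma$ at which the solution of

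$$dX_t=-U'(X_t)\,dt+\varepsilon\,dL_t \tag{1.1}$$

leaves an interval around a minimum of $U$.

For Brownian noise the answer is the Eyring–Kramers formula [13, 7], which gives both the exponent and the prefactor of $\mathbf E\sigma$. Equally precise results are known for jump measures $\nu$ with power tails [10, 19].

The intermediate case, in which $-\ln\nu([u,\infty))$ varies regularly with index $\alpha>0$, was studied by Imkeller, Pavlyukevich and Wetzel [11, 12]. For tails $e^{-u^\alpha}$ they proved

$$\ln\mathbf E\sigma\sim\varepsilon^{-\alpha}\quad(\alpha<1),\qquad \ln\mathbf E\sigma\sim\alpha(\alpha-1)^{1/\alpha-1}\varepsilon^{-1}|\ln\varepsilon|^{1-1/\alpha}\quad(\alpha>1). \tag{1.2}$$

These relations leave an exponentially large factor undetermined, and the potential does not appear in them. Related work, including the case $\alpha=1$, is in Wetzel's theses [21], which we have not been able to consult. Logarithmic results for noise with accelerated jump intensity are proved in [8].

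The closest predictions come from physics. Dykman [9] derived the escape rate over a barrier, with its prefactor, for one-sided Poisson pulses of fixed size. He formally matched a WKB expansion to the equations linearized at the well and at the barrier. Section 5 follows this scheme and makes it rigorous for general Lévy noise. Baule and Sollich [3] obtained the exponent for general pulses in the accelerated scaling, and Pan and Schorlepp [15] derived formal finite-time prefactors in that scaling. In ruin theory the same exponent is the integrated local adjustment coefficient [2]. High-level passage for a fixed piecewise deterministic or Ornstein–Uhlenbeck process is studied in [1, 5, 6].

We replace (1.2) by asymptotic equivalents of $\mathbf E\sigma$. Two restrictions remain. As in the classical formula, and unlike in [11], the critical points of $U$ must be nondegenerate. At $\alpha=1$ we do not cover arbitrary slowly varying corrections to the logarithm of the tail.

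Section 2 states the results. Section 3 reduces them, by duality, to the construction of test functions. Sections 4 and 5 construct these functions for exits by one big jump and by many jumps, respectively.

**2. Object of study and main results.** Let $X$ solve (1.1) with $X_0=x$. Put $\sigma_x=\inf\{t:|X_t|\ge1\}$ and $R=1/\varepsilon$. We assume:

(U) $U\in C^3$, $U'$ is Lipschitz, $a:=U''(0)>0$, and $xU'(x)>0$ for $0<|x|<1$. Each endpoint is either *transversal* ($U'\ne0$) or a *saddle* ($U'=0$, $U''<0$).

(L) $L$ has mean $\mu$, Gaussian variance $d\ge0$, and a Lévy measure $\nu$ that charges both half-lines and satisfies $\int y^2\nu(dy)<\infty$.

Write $\bar\nu(u)=\nu([u,\infty))$. The variable $M=\int_0^\infty e^{-at}dL_t$ is self-decomposable, so it has a unimodal density $p$ ([16], Theorems 27.13 and 53.1). Put $\Pi(z)=\mathbf P(M>z)$. If $1$ is a saddle, let $\omega=-U''(1)$, define $M_\omega,p_\omega,\Pi_\omega$ with $\omega$ in place of $a$, and set

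$$W=\sup_{t\ge0}\int_0^te^{-\omega s}dL_s .$$

If $1$ is transversal, set $W=0$.

Let $\psi(\lambda)=\ln\mathbf Ee^{\lambda L_1}$ and $\lambda^*=\sup\{\lambda:\psi(\lambda)<\infty\}$. On $(0,\lambda^*)$ define

$$\phi(\lambda)=\psi(\lambda)/\lambda,\qquad\Phi(\lambda)=\int_0^\lambda\phi,\qquad H(\lambda)=\lambda\psi'(\lambda)-\psi(\lambda).$$

Then $\phi$ increases from $\mu$, and $\mathbf Ee^{\lambda M}=e^{\Phi(\lambda)/a}$. At a saddle, Theorems 2.2 and 2.4 involve the constant

$$\mathfrak c=\lim_{\lambda\uparrow\lambda^*}\mathbf Ee^{\lambda W}/\mathbf Ee^{\lambda M_\omega}\in[1,\infty),$$

which exists by Lemma 5.1. For symmetric $L$, Lévy's inequality gives $\mathfrak c\le2$.

We say that *the exit law holds with rates* $\kappa_\pm=\kappa_\pm(\varepsilon)$ if the following is true with $\kappa=\kappa_++\kappa_-$. For every $\delta\in(0,1)$ there is $\varepsilon_0$ such that for $\varepsilon\le\varepsilon_0$, $|x|\le1-\delta$ and all $t\ge0$,

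$$(1-\delta)e^{-(1+\delta)\kappa t}\le\mathbf P(\sigma_x>t)\le(1+\delta)e^{-(1-\delta)\kappa t},\qquad \Big|\mathbf P(X_{\sigma_x}\ge1)-\frac{\kappa_+}\kappa\Big|\le\delta. \tag{2.1}$$

In particular, $\kappa\,\mathbf E\sigma_x\to1$, and $\kappa\sigma_x$ converges to a standard exponential law.

Each theorem below states a hypothesis on the right tail and a formula for $\kappa_+$. Applied to $U(-\cdot)$ and $-L$, it gives $\kappa_-$. **The assertion is that the exit law holds with these rates whenever each tail satisfies the hypothesis of one of the four theorems.** The two tails may be of different types.

THEOREM 2.1 (Sub-exponential tails). *If $f=-\ln\bar\nu$ varies regularly with index $\alpha\in(0,1)$, then*

$$\kappa_+=aR\,\mathbf E[p(R-W);\,W\le R/2].$$

THEOREM 2.2 (Super-exponential tails). *Suppose that for some $\vartheta\in[0,1)$,*

$$\psi(\lambda)\to\infty\quad\text{and}\quad\ln\psi'(\lambda)/\ln\psi(\lambda)\to1+\vartheta\qquad\text{as }\lambda\uparrow\lambda^*. \tag{2.2}$$

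*This holds with $\vartheta=0$ if $\bar\nu(u)\le e^{-u^{\alpha}}$ for some $\alpha>1$ and all large $u$. Let $\Lambda=\phi^{-1}$ on $(\mu,\infty)$ and $\Lambda=0$ elsewhere. Put*

$$S_\varepsilon=R\int_0^1\Lambda(RU'(x))\,dx,\qquad\Lambda_0=\int_{-\infty}^0\Lambda(v)\,dv,$$

*so that $\Lambda_0=0$ if $\mu\ge0$. If $1$ is transversal, then with $\lambda_\varepsilon=\Lambda(RU'(1))$,*

$$\kappa_+=\sqrt{\frac a{2\pi H(\lambda_\varepsilon)}}\;\psi(\lambda_\varepsilon)\,e^{-S_\varepsilon-\Lambda_0/a}.$$

*If $1$ is a saddle, then*

$$\kappa_+=\mathfrak c\,\frac{\sqrt{a\omega}}{2\pi}\,e^{-S_\varepsilon-\Lambda_0/a-\Lambda_0/\omega}.$$

THEOREM 2.3 (Regular tails with one big jump). *Suppose that for some $\beta\ge0$ and every $y$, $\bar\nu(z-y)/\bar\nu(z)\to e^{\beta y}$ as $z\to\infty$. Suppose also that*

$$\lim_{A\to\infty}\limsup_{z\to\infty}\int_A^{z/2}\frac{\bar\nu(z-y)\bar\nu(y)}{\bar\nu(z)}\,\frac{dy}y=0. \tag{2.3}$$

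*Then $\kappa_+=\bar\nu(R)\,\mathbf Ee^{\beta M}\,\mathbf Ee^{\beta W}$.*

THEOREM 2.4 (Exponential tails). *Let $\bar\nu(u)=c_0e^{-\beta u}(1+O(u^{-\iota_0}))$ with $c_0,\beta>0$ and $\iota_0\in(0,1)$. If $1$ is transversal, read $1/\omega=0$ and $\mathfrak c=1$. Put*

$$\xi=\lim_{s\downarrow0}\big(\Phi(\beta-s)+c_0\ln s\big),\qquad T_U=\int_0^1\Big(\frac1{U'(x)}-\frac1{ax}-\frac1{\omega(1-x)}\Big)dx.$$

*Then*

$$\kappa_+=\mathfrak c\,c_0\,\frac{(e^\xi R^{c_0})^{1/a+1/\omega}}{\Gamma(1+c_0/a)\,\Gamma(1+c_0/\omega)}\,e^{c_0T_U-\beta R}.$$

REMARK 2.1. Let $\bar\nu(u)\sim c_0u^{\gamma-1}e^{-\beta u}$ with $\beta>0$. For $\gamma<1$ the integrand in (2.3) is $O(y^{\gamma-2})$, so Theorem 2.3 applies. For $\gamma>1$ we have $\psi\asymp(\beta-\lambda)^{-\gamma}$ and $\psi'\asymp(\beta-\lambda)^{-\gamma-1}$, so Theorem 2.2 applies with $\vartheta=1/\gamma$. Theorem 2.4 is the borderline case.

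REMARK 2.2. The rate in Theorem 2.1 cannot in general be replaced by $\bar\nu(R)$. At a transversal endpoint, Lemma 4.1 gives $\kappa_+\sim\mathbf E[\bar\nu(R-M);M\le R/2]$. If the positive part of $\nu$ consists of atoms of mass $e^{-n^2}$ at the points $n^{2/\alpha}$, then $\kappa_+/\bar\nu(R)\to\infty$ along $R=n^{2/\alpha}+1$.

For comparison with (1.2), let $L$ be symmetric with $\bar\nu(u)=e^{-u^\alpha}$ for $u\ge1$.

1. If $\alpha<1$, then (2.3) holds, since $z^\alpha-(z-y)^\alpha\le(2^\alpha-1)y^\alpha$ for $y\le z/2$. Hence $\mathbf E\sigma_x\sim\frac12\exp(\varepsilon^{-\alpha})$.
2. If $\alpha=1$, then $\kappa_+$ is a constant multiple of $\varepsilon^{-1/a-1/\omega}e^{-1/\varepsilon}$.
3. If $\alpha>1$, Laplace's method gives $v\Lambda'(v)\sim((\alpha-1)/\ln v)^{1/\alpha}$. Hence
$$-\ln\kappa_\pm=R\Lambda(R)+R\Big(\frac{\alpha-1}{\ln R}\Big)^{1/\alpha}\Big(\int_0^1\ln|U'(\pm x)|\,dx+o(1)\Big).$$
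When these two integrals differ, the smaller one selects the exit side, whichever barrier is lower.

**3. Main tools for the proofs.**

3.1. *Notation.* Put $b=U'$ and $r(z)=Rb(z/R)$. Then $Z=RX$ solves $dZ=-r(Z)dt+dL$. The values of $b$ outside $[-1,1]$ are irrelevant. If $1$ is transversal, we take $b>0$ on $(0,\infty)$ with $b(x)=x$ for large $x$, and set $\ell(z)=z$. If $1$ is a saddle, we set $\ell(z)=z\wedge(R-z)$. Wherever $\ell>0$,

$$r\asymp\ell,\qquad|r'|\le C,\qquad|r''|\le C/\ell. \tag{3.1}$$

Positive constants $c,C$ do not depend on $\varepsilon$. We write $w=R-z$. We fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $k(u)=\bar\nu(u)$ for $u>0$ and $k(u)=-\nu((-\infty,u])$ for $u<0$. Then $\int|uk(u)|du<\infty$, and the Lévy density of $M$ is $k(u)/(au)$.

3.2. *The dual process.* Let $Y$ be the process on $[-R,R]$ solving

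$$dY=r(Y)\,dt-dL-dK+dK^-,$$

where $K$ and $K^-$ increase only when $Y=R$ and $Y=-R$, respectively. It is well defined because the Skorokhod map is Lipschitz [14]. Without reflection its generator is

$$\mathcal AF(z)=(r(z)-\mu)F'(z)+\tfrac d2F''(z)+\int\big(F(z-y)-F(z)+yF'(z)\big)\nu(dy).$$

The next lemma is a pathwise form of Siegmund duality [17, 18].

LEMMA 3.1. *For $|x|<1$ and $t>0$,*

$$\mathbf P_R(Y_t<Rx)\le\mathbf P(\sigma_x\le t,\ X_{\sigma_x}\ge1)\le\mathbf P_R(Y_t\le Rx).$$

PROOF. Drive $Y$ by $L_t-L_{(t-u)-}$, $u\le t$, which has the law of $L$. Then $D_u=Z_{(t-u)-}-Y_u$ satisfies $dD=c_uD\,du+dK-dK^-$ with $c_u$ bounded, and $D_t=Rx-Y_t$.

Suppose $D_t>0$. Let $u^*$ be the last time at which $Y_u$ or $Y_{u-}$ equals $R$. Since $K$ is constant on $[u^*,t]$, $D$ is bounded below there by a positive number. Hence $Z>-R$ on $[0,t-u^*)$. If $Y_{u^*}=R$, then $Z_{(t-u^*)-}>R$. Otherwise $K$ does not jump at $u^*$, so $D_{u^*-}>0$ and $Z_{t-u^*}>R$. In both cases $Z$ exits on the right by time $t$.

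Suppose $D_t<0$. If $Y$ or its left limit visits $-R$, the same argument shows that $Z$ exits on the left. If not, $D$ stays below a negative number, so $Z<R$ on $[0,t]$. □

From now on $q=q(\varepsilon)>0$ satisfies $qR^2\to0$, and $\mathbf e$ is an independent exponential time of rate $q$.

LEMMA 3.2. *Fix a small $\eta>0$. The following hold uniformly in the starting point.*

(i) $\mathbf P_z(|Y_{\mathbf e}|\le(1-\eta)R)\to0$.

(ii) *The exit time $\varsigma$ of $Y$ from $(-R/2,R/2)$ satisfies $\mathbf P_z(\varsigma<\mathbf e)\to1$ and $\mathbf P_z(\varsigma<\infty,Y_\varsigma<0)-\Pi(z)\to0$.*

(iii) *The exit time of $X$ from $\{1-\eta<|x|<1\}$ has mean $O(R^2)$.*

PROOF. (i) Take a smooth even $\varphi$ with $\varphi(x)=x^2$ near $0$, $\varphi'>0$ on $(0,1-\eta/2)$, and $\varphi$ constant beyond. Let $z_*=O(1)$ solve $r(z_*)=\mu$, and put $V(z)=R^2\varphi((z-z_*)/R)$. With $v_L=\operatorname{Var}L_1$, Taylor's formula gives uniformly

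$$\mathcal AV=R(r-\mu)\varphi'+\tfrac12v_L\varphi''+o(1).$$

The first term is nonnegative. It tends to infinity when $|z|/R$ stays in a compact subset of $(0,1-\eta/2)$. Also $\varphi''=2$ near $0$, and $\varphi''(1-\eta/2)=0$. Hence $\mathcal AV\ge v_L1_{\{|z|\le(1-\eta)R\}}-o(1)$. Reflection does not change $V(Y)$, so

$$\mathbf E_z\mathcal AV(Y_{\mathbf e})=q\big(\mathbf E_zV(Y_{\mathbf e})-V(z)\big)=O(qR^2).$$

This proves (i).

(ii) The first claim follows from (i). By monotonicity in $z$ and continuity of $\Pi$, it suffices to prove the second for fixed $z$. On bounded time intervals $Y$ converges to $e^{at}(z-\int_0^te^{-as}dL_s)$. This process tends to $-\infty$ with probability $\Pi(z)$ and to $+\infty$ otherwise.

On $[A/2,R/2]$ we have $r\ge cA$. So from above $A$, the probability of falling below $A/2$ before reaching $R/2$ is at most $\mathbf P(\sup_t(L_t-cAt)\ge A/2)$. This vanishes as $A\to\infty$. The negative side is treated in the same way.

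(iii) By (U) there are points $z_\pm=\pm R+O(1)$ such that $(z-z_\pm)(\mu-r(z))\ge0$ on the respective boundary layers. Take $\varphi\in C_c^\infty(-1,1)$ equal to $x^2$ on $[-\frac12,\frac12]$. The generator of $Z$ applied to $R^2\sum_\pm\varphi((z-z_\pm)/R)$ is at least $v_L-o(1)$ on both layers. Dynkin's formula gives the claim. □

3.3. *Reduction to a one-sided estimate.* For a level $z_0>1$, put

$$\tau=\inf\{t:Y_t\le z_0\},\qquad N=1-\mathbf E_ze^{-q\tau}.$$

Call $\kappa_+>0$ a *right rate* if $R^2\kappa_+\to0$ and, for every small $\delta>0$, there is $z_0$ such that

$$\mathbf E_ze^{-q\tau}\Pi(Y_\tau)=(1+O(\delta))\,\kappa_+N/q+o(1). \tag{3.2}$$

This is required uniformly in $z\in[R/2,R]$, whenever $\kappa_+=O(q)$, and with an absolute constant in $O(\delta)$. Left rates are defined by symmetry.

PROPOSITION 3.3. *If $\kappa_+$ is a right rate and $\kappa_-$ is a left rate, then the exit law holds.*

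PROOF. Fix $s>0$ and let $q=s\kappa$. Put $m(z)=\mathbf P_z(Y_{\mathbf e}\le0)$, $m_+=\kappa_+/(\kappa+q)$ and $\Delta=q/(\kappa+q)$. Then $1-m_+-\Delta=\kappa_-/(\kappa+q)$. Set

$$\mathcal E=\sup_{z\ge R/2}|m(z)-m_+|\ \vee\sup_{z\le-R/2}|m(z)-m_+-\Delta|.$$

By Lemma 3.2(ii), $|m(y)-m_+-\Delta\Pi(y)|\le\mathcal E+o(1)$ for all $y$. For $z\ge R/2$ we have $m(z)=\mathbf E_ze^{-q\tau}m(Y_\tau)$. Since $\Delta\kappa_+/q=m_+$, (3.2) yields

$$|m(z)-m_+|\le(1-N)\mathcal E+C\delta N+o(1).$$

Moreover, (3.2) gives $\Pi(z_0)(1-N)\le2N/s+o(1)$, and $\Pi(z_0)>0$. So $N$ is bounded away from $0$. The same estimates hold on the left, and therefore $\limsup\mathcal E\le C\delta$. Thus $\mathcal E\to0$.

Lemmas 3.1 and 3.2(i) now give, uniformly on $I_\eta=[-1+\eta,1-\eta]$,

$$\mathbf E[e^{-s\kappa\sigma_x};\ \pm X_{\sigma_x}\ge1]=\frac{\kappa_\pm}{\kappa(1+s)}+o(1).$$

Adding the two relations gives the exponential limit. Letting $s\downarrow0$ then gives the law of the exit side.

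Fix $T>0$. By Lemma 3.2(iii), $\mathbf P(\kappa\sigma_x>T)\le e^{-T}+o(1)$ uniformly in $|x|<1$. By the same lemma, from $x\in I_\eta$ the process visits $I_\eta$ during $[T/\kappa,\sigma_x)$ with probability at least $e^{-T}-o(1)$. Iterating with the strong Markov property, as in [11], Lemma 3.1, we get

$$(e^{-T}-o(1))^{\kappa t/T+1}\le\mathbf P(\sigma_x>t)\le(e^{-T}+o(1))^{\kappa t/T-1}.$$

Taking $T$ small proves (2.1). □

It remains to show that each theorem specifies a right rate. The condition $R^2\kappa_+\to0$ is immediate in each case.

3.4. *Test functions.* In the rest of the paper $Y$ starts at $z\in[R/2,R]$, and all estimates are uniform in the starting point. We ignore a possible push at $-R$ at time $\tau$, which changes $\Pi(Y_\tau)$ by $o(1)$. Put

$$\langle\varphi\rangle=q\,\mathbf E_z\int_0^\tau e^{-qt}\varphi(Y_t)\,dt,\qquad\text{so that }\langle1\rangle=N.$$

Let $F$ have at most linear growth and be $C^2$ on $[z_0-1,\infty)$. If $d=0$ and $\nu$ is finite, $C^1$ suffices. Itô's formula gives

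$$\mathbf E_ze^{-q\tau}F(Y_\tau)=F(z)-\langle F\rangle+q^{-1}\langle\mathcal AF\rangle+\mathcal P(F), \tag{3.3}$$

$$\mathcal P(F)=\mathbf E_z\Big[-F'(R)\int_0^\tau e^{-qt}dK^c_t+\sum_{t\le\tau}e^{-qt}\big(F(R)-F(R+\Delta K_t)\big)\Big].$$

Call $F=F_\varepsilon$ *admissible* if it is uniformly bounded and tends to $0$ uniformly on $[R/2,\infty)$. Then $F(z)-\langle F\rangle=o(1)$ by Lemma 3.2(i).

If $F(z)=\int_z^\infty\rho$, Fubini's theorem gives

$$\mathcal AF(z)=(\mu-r(z))\rho(z)-\tfrac d2\rho'(z)+\int k(u)\big(\rho(z-u)-\rho(z)\big)du. \tag{3.4}$$

For $\rho\ge0$ it follows that

$$\mathcal AF(z)=-r(z)\rho(z)+\int_{-\infty}^{z-1}\bar\nu(z-y)\rho(y)\,dy+O\Big(\sup_{y\ge z}\rho(y)+\sup_{|y-z|\le1}|\rho'(y)|\Big). \tag{3.5}$$

At a saddle, let $\mathcal B$ be the generator of $dW_t=-\omega W_t\,dt+dL_t$. By Skorokhod's formula and time reversal, this process reflected upward at $0$ converges in law to $W$ from every starting point. So the law of $W$ is its unique invariant law. In particular, $\mathbf E\mathcal B\varphi(W)=0$ for $\varphi\in C^2$ that is constant on $(-\infty,0]$ and near $+\infty$.

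LEMMA 3.4. (i) *For bounded continuous $\varphi$, $\langle\varphi(w)\rangle=N\,\mathbf E\varphi(W)+o(1)$.*

(ii) *Let $1$ be transversal and $F'(R)<0$. Suppose that $F'(R+y)/F'(R)$ is bounded for $y\ge0$ and tends to $1$ uniformly for $0\le y\le R^{-1/2}$. Then $q\mathcal P(F)=r(R)|F'(R)|(N+o(1))$.*

PROOF. (i) Fix $h>0$. Apply (3.3) to a nondecreasing function of $w$ with two bounded derivatives that vanishes for $w\le0$, has slope $1$ on $[h,R/4]$, and is constant for $w\ge R/2$. This gives $\langle r1_{\{h\le w\le R/4\}}\rangle\le C_h$. Together with Lemma 3.2(i), it settles the transversal case. At a saddle it shows that the measures $\varphi\mapsto\langle\varphi(w)\rangle$ are tight.

The semigroup $P_s$ of $R-Y$ satisfies $\langle P_s\varphi\rangle=\langle\varphi\rangle+O(qs)$ by the Markov property. By Gronwall's lemma it converges locally uniformly to the reflected Ornstein–Uhlenbeck semigroup. So every limit measure is invariant, and is a multiple of the law of $W$.

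(ii) Taking $F(z)=-z^+$ in (3.3) and using Lemma 3.2(i), we get

$$q\,\mathbf E_z\int_0^\tau e^{-qt}dK_t=\langle r\rangle+O(1)=r(R)(N+o(1)).$$

Jumps of $K$ larger than $R^{-1/2}$ contribute at most $\int_{|y|>R^{-1/2}}|y|\nu(dy)\le CR^{1/2}=o(r(R))$. The claim follows. □

**4. The exit by one big jump.**

4.1. *Regular tails. Proof of Theorem 2.3.* Let $m(u)=1_{\{u>1\}}\bar\nu(u)/(au)$. By (2.3) and Fatou's lemma, $\int e^{\beta u}m(u)du<\infty$. Hence $\mathfrak m:=\mathbf Ee^{\beta M}<\infty$. Also $\mathbf Ee^{\beta W}<\infty$: the jumps of $L$ above $1$ contribute an increasing process with the required moment, and Doob's inequality controls the rest.

The hypotheses give $m(z-y)/m(z)\to e^{\beta y}$ and $m*m(z)/m(z)\to2\int e^{\beta u}m(u)du$. The same relations follow for the tails, so the Lévy measure of $M$ is convolution equivalent. In this case the tail of an infinitely divisible law is asymptotic to the tail of its Lévy measure times the exponential moment [20]:

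$$\Pi(z)\sim\mathfrak m\int_z^\infty m(u)\,du. \tag{4.1}$$

By mollifying $\bar\nu$, choose a smooth $n\sim\bar\nu$ with $|n'|\le Cn$. Let $F^\pm(z)=\int_z^\infty\rho^\pm$, where $\rho^\pm=p$ below a level $z_1$ and

$$\rho^\pm(z)=(1\pm\delta)\,\mathfrak m\,n(z)\,\chi(w-A)/r(z),\qquad z\ge z_1.$$

These functions are admissible, and $\mathcal P(F^\pm)=0$. If $z_1$ is large, (4.1) shows that $F^\pm/\Pi=1+O(\delta)$ on $(-\infty,z_0]$ for every fixed $z_0$ and small $\varepsilon$.

For $y\ge z_1$, both $\rho^\pm(y)$ and its derivative are $O\big(\bar\nu(y)/\min(y,(R-y)\vee A)\big)$. Divide (3.5) by $\bar\nu(z)$ and let $z\le R$ be large.

- The range $y<z_1$ contributes $\mathbf E[e^{\beta M};M<z_1]+o(1)$.
- The range $z_1\le y\le z-z_1$ contributes at most $C$ times the integral in (2.3) with lower limit $z_1$, because $R-y\ge z-y$.
- The remaining range and the error term contribute at most $C(z_1)/(z\wedge A)$.

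Choose first $z_1$, and then $z_0$ and $A$, large. On $[z_0,R]$ we obtain $|\mathcal AF^\pm+r\rho^\pm-\mathfrak mn|\le\delta\mathfrak mn$. Hence

$$\mathcal AF^+\le(1+\delta)\mathfrak mn\,(1-\chi(w-A)),\qquad\mathcal AF^-\ge(1-\delta)\mathfrak mn\,(1-\chi(w-A)).$$

By Lemma 3.4(i),

$$\langle n(1-\chi(w-A))\rangle=\bar\nu(R)\big(N\,\mathbf E[e^{\beta W}(1-\chi(W-A))]+o(1)\big).$$

For $A$ large, (3.3) now gives (3.2). □

4.2. *Sub-exponential tails. Proof of Theorem 2.1.* Here $\bar\nu$ may be very irregular, so we build the test functions from $p$.

4.2.1. *The density of $M$.* Differentiating $\mathbf Ee^{itM}$ and inverting the Fourier transform gives

$$(az-\mu)p(z)=-\tfrac d2p'(z)+\int k(u)\big(p(z-u)-p(z)\big)du. \tag{4.2}$$

If $d>0$ or $\nu$ is infinite, $\mathbf Ee^{itM}$ decays faster than any power and $p$ is smooth. Otherwise $k$ is bounded and integrable, and (4.2) shows that $p$ is continuous for large $z$. In both cases the functions below are regular enough for (3.3).

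LEMMA 4.1. *As $z\to\infty$, the following hold, and likewise for $p_\omega$.*

(a) *$\ln p(z)\sim\ln\Pi(z)\sim-f(z)$. For $h>0$, $\liminf p(z+h)/p(z)\ge\bar\Gamma(h)$, where $\bar\Gamma>0$ and $\bar\Gamma(0+)=1$.*

(b) *For every $\eta\in(0,1)$,*

$$\int_{(1-\eta)z}^\infty\bar\nu(u)p(z-u)\,du\sim azp(z),\qquad\int_1^{(1-\eta)z}\bar\nu(u)p(z-u)\,du=o(zp(z)).$$

PROOF. The Lévy density of $M$ dominates $ce^{-u}/u$ on $(0,\infty)$ for some $c\le1$. So $M$ has an independent gamma summand of shape $c$. Its tail $\bar\Gamma$ is log-convex on $[0,\infty)$, whence $\bar\Gamma(y+h)\ge\bar\Gamma(y)\bar\Gamma(h)$ for all real $y$. Therefore

$$\Pi(y+h)\ge\bar\Gamma(h)\Pi(y). \tag{4.3}$$

Write $M=M'+\sum u_i$, where the $u_i$ are Poisson points of intensity $\bar\nu(u)/(au)$ on $(1,\infty)$ and $M'$ is independent of them. Let $\eta\le1/2$ and $z'=(1-\eta)z$, and let $n$ count the points above $z'$. Call a quantity *negligible* if it is $O(e^{-(1+c)f(z)})$ for some $c>0$.

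Put $s=(1-2\iota)f(z')/z'$ with $\iota>0$ small. Since $f(u)/u$ has negative index, $su\le(1-\iota)f(u)$ on $[u_0,z']$ for a fixed $u_0$ ([4], Theorem 1.5.3). So $\mathbf E[e^{sM};n=0]$ is bounded. Also $sz\sim(1-2\iota)(1-\eta)^{\alpha-1}f(z)$. By Chebyshev's inequality, $\mathbf P(M\ge z-C,\,n=0)$ is negligible. As $\eta$ is arbitrary, we also get $\Pi(z)\le e^{-(1-o(1))f(z)}$.

Furthermore, $\mathbf En(n-1)=(\mathbf En)^2$ is negligible, and so is the mean number of points above $(1+\eta)z$. Let $I$ be an interval within bounded distance of $z$. Mecke's formula for $\mathbf E[n;M\in I]$ gives, up to negligible terms,

$$az\,\mathbf P(M\in I)=(1+O(\eta))\int_Ij(y)\,dy,\qquad j(y)=\int_{z'}^\infty\bar\nu(u)p(y-u)\,du.$$

By Fubini's theorem,

$$j(y)=\int_{(z',\infty)}\Pi(y-v)\,\nu(dv)-\nu((z',\infty))\,\Pi(y-z').$$

The last term is negligible, because $(1-\eta)^\alpha+\eta^\alpha>1$. The integral is nonincreasing in $y$, inherits (4.3), and is at least $\Pi(0)\bar\nu(y)$.

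The density $p$ is eventually nonincreasing, so $p(y)$ lies between its averages over short intervals to the right and to the left of $y$. It follows that $azp(y)=(1+O(\eta))j(y)$ for $y=z+O(1)$ and large $z$. This proves (a).

Since $j$ increases with $\eta$, it also follows that $\liminf j(z)/(azp(z))\ge1$ for every $\eta$. In (4.2), the term $-\frac d2p'$ and the part $u\le1$ of the integral are nonnegative for large $z$. Hence $\int_1^\infty\bar\nu(u)p(z-u)du\le(az+C)p(z)$, and (b) follows. □

For $F(z)=\int_z^\infty gp$, formulas (3.4) and (4.2) give

$$\mathcal AF=(az-r)gp-\tfrac d2g'p+\int k(u)\big(g(z-u)-g(z)\big)p(z-u)\,du. \tag{4.4}$$

By Lemma 4.1(a), the second term and the part $u\le1$ of the integral are $O(\operatorname{Lip}(g)\,p(z))$. Now let $g(z)=g_0(x)$ with $x=z/R$, where $g_0$ is Lipschitz on $\mathbb R$ and $C^1$ on $(0,\infty)$. Lemma 4.1(b) yields

$$\mathcal AF(z)=azp(z)\Big(g_0(0)-\frac{b(x)}{ax}g_0(x)+o(1)x\Big), \tag{4.5}$$

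where $o(1)$ refers to $z\to\infty$ and is uniform in $R$.

Put $\chi_\eta\equiv1$ in the transversal case and $\chi_\eta(x)=\chi((1-x)/\eta-1)$ at a saddle. Define $F^\pm$ by taking $g_0=1$ on $(-\infty,0]$ and $g_0(x)=(1\pm\delta x)\chi_\eta(x)\,ax/b(x)$ on $(0,\infty)$. These functions are admissible and converge uniformly to $\Pi$. For $z_0$ large, (4.5) gives on $[z_0,R]$

$$\pm\big(\mathcal AF^\pm-(1\pm\delta x)(1-\chi_\eta)\,azp\big)\le-\tfrac12\delta x\,azp. \tag{4.6}$$

4.2.2. *A transversal endpoint.* Here (4.6) says that $\mathcal AF^+\le0\le\mathcal AF^-$. Lemmas 3.4(ii) and 4.1(a) give $q\mathcal P(F^\pm)=(1\pm\delta)aRp(R)(N+o(1))$. Thus (3.3) implies (3.2).

4.2.3. *A saddle.* Now $\mathcal P(F^\pm)=0$. By (4.6) and (3.3), it suffices to prove that for small $\eta$,

$$\langle(1-\chi_\eta)\,azp\rangle=(1+O(\delta))\kappa_+N+o(q). \tag{4.7}$$

We first bound the law of $W$. Stop $\int_0^te^{-\omega s}dL_s$ when it first exceeds $u-1$. On $\{W\in[u,u+1]\}$ the stopped value lies in $[u-1,u+1]$. The rest of the integral is an independent copy of $M_\omega$ multiplied by a factor at most $1$. Hence, for large $u$,

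$$\mathbf P(W\in[u,u+1])\le C\,\mathbf P(|M_\omega-u|\le C)\le Cp_\omega(u). \tag{4.8}$$

Let $J(w)=aRp(R-(w\wedge2\eta R))$ and $J^*=J(2\eta R)$. Put

$$e_R=\langle1_{\{w\ge R/4\}}\rangle+\mathbf P(W\ge R/4).$$

Applying (3.3) and (4.6) to $F^+\ge0$ gives $\langle1_{\{w\ge R/4\}}\rangle\le CR(J^*+q)/p(3R/4)$. Take $\eta\le\delta$ so small that $2(1-2\eta)^\alpha>1+(3/4)^\alpha$ and $(1-2\eta)^\alpha+\eta^\alpha>1$. Then Lemma 4.1(a), (4.8) and $\kappa_+\ge cRp(R)$ yield

$$J^*\big(e_R+qR+\mathbf P(W>\eta R-1)\big)=o(q),\qquad\mathbf EJ(W)\sim\kappa_+. \tag{4.9}$$

The last relation also uses $x^\alpha+(1-x)^\alpha>1$ on $[2\eta,1/2]$.

Next we compare the occupation measure with the law of $W$. Choose $h\le1$ with $\bar\Gamma(h)>1-\delta$, put $\Psi=\chi(\cdot/h)$, and let

$$D(u)=\langle\Psi(w-u)\rangle-N\,\mathbf E\Psi(W-u).$$

Let $\tilde{\mathcal A}$ be $\mathcal A$ with $r$ replaced by $\tilde r(u)=r(R-u)=\omega u+O(u^2/R)$. Apply (3.3) to $\Psi(w-u)$, and use $\mathbf E\mathcal B\Psi(\cdot-u)(W)=0$. For $0<u\le R/4$ this gives

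$$\tilde{\mathcal A}D(u)=O(q)+\big\langle(\tilde r(w)-\tilde r(u))\Psi'(w-u)\big\rangle-N\,\mathbf E\big[(\omega W-\tilde r(u))\Psi'(W-u)\big].$$

Since $\Psi'\ge0$ is supported in $[0,1]$, (4.8) gives for large $u\le R/4$

$$|\tilde{\mathcal A}D|\le C_0\big(q+|D'|+N(1+u^2/R)p_\omega\big). \tag{4.10}$$

We construct a barrier for $D$. Let

$$F_1(u)=\int_u^\infty\big(1-(y\vee1)^{-1/2}\big)p_\omega(y)\,dy,\qquad F_2(u)=\int_u^\infty g_0(y/R)\,p_\omega(y)\,dy,$$

where $g_0$ is as in (4.5), $0\le g_0(x)\le Cx^+$, and $g_0(x)=\omega x^2/b(1-x)$ on $(0,1/4]$. By (4.4), Lemma 4.1(b) and (4.5), for large $u\le R/4$,

$$\tilde{\mathcal A}F_1\le(Cu^2/R-c\sqrt u)\,p_\omega,\qquad\tilde{\mathcal A}F_2\le-c(u^2/R)\,p_\omega.$$

Also $\tilde{\mathcal A}(R-u)^+\le C-cu$. For $N'\ge N$ put

$$Q=N'(\delta F_1+C_1F_2)+q(R-u)^++e_R.$$

Choose $C_1$, and then $u_0$, large. Neither depends on $\eta$ or $z_0$. On $[u_0,R/4]$ we get

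$$\tilde{\mathcal A}Q<-C_0\big(q+|Q'|+N(1+u^2/R)p_\omega\big). \tag{4.11}$$

Clearly $|D|\le Q$ on $[R/4,\infty)$. By Lemma 3.4(i), $\sup|D|\to0$, so some $N'=N+o(1)$ ensures $|D|\le Q$ on $(-\infty,u_0]$. At a positive maximum of $\pm D-Q$ we would have $|D'|=|Q'|$ and $\tilde{\mathcal A}(\pm D-Q)\le0$. This contradicts (4.10) and (4.11). Hence $|D|\le Q$ everywhere.

We have $F_1\le\Pi_\omega$ and $\Pi_\omega(u)\le\mathbf P(W>u)$. By Lemma 4.1(a), $F_2(u)\le C\eta\Pi_\omega(u)$ for $u\le2\eta R$. So for $\eta$ small enough,

$$|D(u)|\le2\delta N'\,\mathbf P(W>u)+2qR+e_R,\qquad-1\le u\le2\eta R. \tag{4.12}$$

Extend $J$ by $J(0)$ on $[-1,0]$ and by $0$ below $-1$. By the choice of $h$, for $w\ge0$,

$$(1-\delta)J(w)\le\int\Psi(w-u)\,dJ(u)\le J(w).$$

Integrating (4.12) against $dJ$ and using (4.9), we get $\langle J\rangle=(1+O(\delta))\kappa_+N+o(q)$. Taking $u=\eta R-1$ in (4.12), we get $J^*\langle1_{\{w>\eta R\}}\rangle=o(q)$. Finally,

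$$(1-\eta)\big(J-J^*1_{\{w>\eta R\}}\big)\le(1-\chi_\eta)\,azp\le J.$$

This proves (4.7) and Theorem 2.1. □

**5. The exit by many jumps.**

5.1. *Matching.* In this section $\Phi(\lambda)-C\lambda\to\infty$ as $\lambda\uparrow\lambda^*$, for every $C$. We check this below for both theorems. At a saddle we use the function

$$G(w)=\int_0^{\lambda^*}(e^{\lambda w}-1)\,e^{-\Phi(\lambda)/\omega}\,\frac{d\lambda}{\omega\lambda},$$

which is familiar from martingale identities for Ornstein–Uhlenbeck processes (see [6]).

LEMMA 5.1. *The limit $\mathfrak c$ exists in $[1,\infty)$. Let $F,F^*\in C^2$ vanish on $(-\infty,0]$, with $\mathcal BF$ and $\mathcal BF^*$ continuous. Suppose that $F^*\ge F$, that $F\sim G$ at $+\infty$, and that $|\mathcal BF|\le-\mathcal BF^*$ for large $w$. Then $\mathcal BF(W)$ is integrable with mean $\mathfrak c$.*

PROOF. For $e_\lambda(w)=e^{\lambda w}-1$ we have

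$$\frac{e^{-\Phi(\lambda)/\omega}}{\omega\lambda}\,\mathcal Be_\lambda(w)=-\partial_\lambda e^{\lambda w-\Phi(\lambda)/\omega}. \tag{5.1}$$

Hence $\mathcal BG=1$. By Doob's inequality, $W$ has exponential moments of all orders below $\lambda^*$. Invariance therefore gives $\mathbf E\mathcal B(\chi e_\lambda)(W)=0$. Moreover, $|\mathcal B((1-\chi)e_\lambda)|\le C\lambda e^{C\lambda}$ on $[0,\infty)$. Evaluate (5.1) at $W$, take expectations and integrate in $\lambda$. By dominated convergence, $\mathfrak c$ exists and

$$1-\mathfrak c=\mathbf E\mathcal B((1-\chi)G)(W).$$

Thus $\mathcal B(\chi G)$ is bounded on $[0,\infty)$ and has mean $\mathfrak c$. Since $W\ge M_\omega$, we have $\mathfrak c\ge1$.

Take smooth, concave, eventually constant functions $\varphi_n$ with $0\le\varphi_n'\uparrow1$. If $V\in C^2$ vanishes on $(-\infty,0]$ and tends to $+\infty$, concavity gives

$$0=\mathbf E\mathcal B(\varphi_n\circ V)(W)\le\mathbf E[\varphi_n'(V(W))\,\mathcal BV(W)].$$

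With $V=F^*$, this shows that $\mathcal BF^*(W)$, and hence $\mathcal BF(W)$, is integrable. With $V=\delta\chi G\pm(F-\chi G)$, it gives $|\mathbf E\mathcal BF(W)-\mathfrak c|\le\delta\mathfrak c$ for every $\delta>0$. □

LEMMA 5.2. *Let $R^2\kappa_0\to0$. Suppose that for every $\delta>0$ there are admissible $F,F^*\ge0$ and constants $c,\ell_0$ with the following properties.*

(a) *For every $z_0$ and small $\varepsilon$, $|F/\Pi-1|\le\delta$ on $(-\infty,z_0]$.*

(b) *$\ell^c|\mathcal AF|\le-\mathcal AF^*$ at all $z\le R$ with $\ell(z)\ge\ell_0$.*

(c) *If $1$ is transversal, Lemma 3.4(ii) applies to $F$ and $F^*$, $r(R)|F'(R)|\sim\kappa_0$, and $|(F^*)'(R)|\le C|F'(R)|$.*

(d) *If $1$ is a saddle, $F=F^*=0$ on $[R,\infty)$. Locally uniformly in $w$, $\mathcal AF/\kappa_0$ and $\mathcal AF^*/\kappa_0$ converge to continuous limits $\mathcal BF_\infty$ and $\mathcal BF^*_\infty$. Here $F_\infty,F_\infty^*\in C^2$ vanish on $(-\infty,0]$, and $F^*_\infty\ge F_\infty\sim G$.*

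*Then $\kappa_0$ is a right rate in the transversal case, and $\mathfrak c\kappa_0$ is a right rate at a saddle.*

PROOF. Let $z_0\ge\ell_0$. Apply (3.3) to $F^*$. By (b), together with (c) or (d),

$$\langle\ell^c|\mathcal AF|1_{\{\ell\ge\ell_0\}}\rangle\le C\kappa_0N+o(q),$$

with $C$ independent of $z_0$. For large $z_0$ it follows that $\langle|\mathcal AF|1_{\{\ell\ge z_0\}}\rangle\le\delta\kappa_0N+o(q)$.

Now apply (3.3) to $F$ and use (a). In the transversal case only $\mathcal P(F)$ remains, and Lemma 3.4(ii) gives (3.2). At a saddle, Lemma 3.4(i) shows that the remaining term is

$$\langle(1-\chi(w-z_0))\mathcal AF\rangle=\kappa_0\big(N\,\mathbf E[(1-\chi(W-z_0))\mathcal BF_\infty(W)]+o(1)\big).$$

By Lemma 5.1, the expectation tends to $\mathfrak c$ as $z_0\to\infty$. □

5.2. *Super-exponential tails. Proof of Theorem 2.2.*

5.2.1. *Estimates of the Laplace exponent.* If $\lambda^*=\infty$, then $\psi(\lambda)\ge ce^{c\lambda}$ for large $\lambda$. If $\bar\nu(u)\le e^{-u^\alpha}$ eventually, with $\alpha>1$, splitting the integral for $\psi'$ at a large power of $\lambda$ gives $\psi/\lambda\le\psi'\le\lambda^C\psi$. This proves (2.2) with $\vartheta=0$.

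Now assume (2.2), and let $\lambda=\Lambda(v)$ with $v\to\infty$. Then $c\le\lambda\le C\ln v$ and $\psi=v^{1+o(1)}$. Jumps above some fixed level $y_0>0$ give the main part of $\psi$, and $y_0$ is arbitrary if $\lambda^*<\infty$. Hence $\lambda\psi'/\psi\to\infty$, and

$$H=v^{1+\vartheta+o(1)},\qquad\Lambda'(v)=\lambda^2/H=v^{-1-\vartheta+o(1)},\qquad h_v:=\Lambda(2v)-\Lambda(v)=v^{-\vartheta+o(1)}.$$

In particular $\int^\infty v\Lambda'(v)dv=\infty$. Together with $\phi\to\infty$, this gives the growth of $\Phi$ required in Section 5.1.

For $y>0$, $j\ge2$ and $\lambda_1=\Lambda(2v)$, we have $y^je^{\lambda y}\le C_j(1+h_v^{-j})(e^{\lambda_1y}-1-\lambda_1y)$. Therefore

$$\int|y|^je^{\lambda y}\nu(dy)\le v^{1+j\vartheta+o(1)},\qquad\bar\nu(y)\le v^2e^{-\Lambda(2v)y}\quad(y\ge1). \tag{5.2}$$

Put $B(v)=\frac12\ln H(\Lambda(v))$. Differentiating, with $H'=\lambda\psi''$ and (5.2), we get

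$$|\Lambda''(v)|\le v^{-2-\vartheta+o(1)},\qquad|B'(v)|\le v^{-1+o(1)},\qquad|B''(v)|\le v^{-2+o(1)}. \tag{5.3}$$

Fix $c_1=(1-\vartheta)/2$ and $0<\iota<c_1/10$.

5.2.2. *The linearized problems.* Put

$$I_a(z)=\sup_{\lambda\ge0}\big(\lambda z-\Phi(\lambda)/a\big)=\Lambda_0/a+\int_0^z\Lambda(ay)\,dy.$$

LEMMA 5.3. *As $z,w\to\infty$,*

$$\Pi(z)\sim\sqrt{\frac a{2\pi H(\Lambda(az))}}\,e^{-I_a(z)},\qquad G(w)\sim\sqrt{\frac{2\pi}{\omega H(\Lambda(\omega w))}}\,e^{I_\omega(w)}.$$

PROOF. Let $\lambda=\Lambda(az)$ and $s^2=\Phi''(\lambda)/a=H/(a\lambda^2)=z^{1+\vartheta+o(1)}$. Put $m(du)=e^{\lambda u}\bar\nu(u)\,du/(au)$ on $(0,\infty)$, with moments $m_j$. Then $m_2=s^2+O(1)$ and $m_3\le z^{1+2\vartheta+o(1)}=o(s^3)$. Also $|\Phi'''(\lambda+it)|\le am_3+C$. We use the inversion formula

$$\Pi(z)=\frac{e^{-I_a(z)}}{2\pi}\int_{\mathbb R}\frac{\exp\big((\Phi(\lambda+it)-\Phi(\lambda))/a-itz\big)}{\lambda+it}\,dt.$$

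The numerator has modulus at most $e^{-\Delta_z(t)}$, where $\Delta_z(t)=\int(1-\cos tu)\,m(du)$. We bound $\Delta_z$ in three ranges.

For $|t|\le z^{-\vartheta-\iota}$, we have $\Delta_z(t)\ge m_2t^2/2-m_3|t|^3/6\ge s^2t^2/3$.

For $z^{-\vartheta-\iota}\le|t|\le z^{-\iota}$, write $|t|=y^{-\vartheta-\iota}$ with $z^\iota\le y\le z$. Since $\Delta_z\ge\Delta_y$, the first bound gives $\Delta_z(t)\ge y^{c_1}\ge z^{\iota c_1}$.

For $|t|\ge z^{-\iota}$, note that the decreasing function $\bar\nu(u)/u$ is a mixture of indicators of intervals $(0,y]$. For $y\ge1/\lambda$, integration over $[y-1/\lambda,y]$ shows that

$$\int_0^y(1-\cos tu)e^{\lambda u}du\ge c\,(1\wedge t^2\lambda^{-2})\int_0^ye^{\lambda u}du.$$

By Hölder's inequality, $m([1/\lambda,\infty))\ge(m_2-C)^3/m_3^2\ge z^{1-\vartheta-o(1)}$. Hence $\Delta_z(t)\ge z^{c_1}$ in this range.

Finally, small $u$ contribute at least $c\ln|t|-C$ to $\Delta_z(t)$. So the inversion integral converges absolutely, and the part $|t|\ge z^{-\vartheta-\iota}$ is $O(e^{-z^c})$. After rescaling $t$ by $s$, dominated convergence shows that the central part is asymptotic to $\sqrt{2\pi}/(\lambda s)$. This proves the first formula.

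For $G$, define $\lambda$ and $s$ with $(\omega,w)$ in place of $(a,z)$. On the interval of radius $w^\iota/s$ about $\lambda$, the exponent equals its quadratic Taylor polynomial up to $o(1)$. Outside this interval, concavity makes the contribution smaller by a factor $e^{-w^c}$. Thus $G(w)\sim\sqrt{2\pi}\,e^{I_\omega(w)}/(\omega\lambda s)$. □

5.2.3. *The test functions.* Fix a large $z_1$. Set $F=F^*=\Pi$ below $z_1$. For $z\ge z_1$, put $\lambda(z)=\Lambda(r(z))$, $\Xi(z)=\int_{z_1}^zr^{-1-c_1}$, and

$$F(z)=\sqrt{\frac a{2\pi H(\lambda(z))}}\,\exp\Big(-\frac{\Lambda_0}a-\int_0^z\Lambda(r(y))\,dy\Big),\qquad F^*=Fe^{\Xi}.$$

At a saddle, multiply both functions by $\chi(w-z_1)$. The function $\Xi$ is bounded on their support. Both functions are admissible and nonincreasing on $[z_1,\infty)$. Lemma 5.3 gives condition (a) of Lemma 5.2.

To check (b), let $F_\zeta$ denote $F$ for $\zeta=0$ and $F^*$ for $\zeta=1$. Fix $z$ with $\ell=\ell(z)$ large, depending on $z_1$. Write $\lambda=\lambda(z)$, $\lambda'=\lambda'(z)$, $\gamma=(B\circ r)'(z)-\zeta\Xi'(z)$, and

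$$E(y)=e^{\lambda y}\big(1+\gamma y-\tfrac12\lambda'y^2\big).$$

By (3.1), (5.3) and Taylor's formula,

$$F_\zeta(z-y)/F_\zeta(z)=E(y)+O(\ell^{-2+4\iota}y^2e^{\lambda y}),\qquad|y|\le y_1:=\ell^{\vartheta+\iota}. \tag{5.4}$$

The range $|y|>y_1$ is harmless. For $y<-y_1$, both the ratio and $|E(y)|$ are at most $Ce^{-cy_1}$. For $y\ge y_1$, put $v=C(\ell+y)$, with $C$ so large that $r\le v$ on $[z-y-1,z]\cap[0,\infty)$. On $[y,y+1]$ the ratio and $|E|$ are then at most $C(z_1)v^Ce^{\Lambda(v)y}$. By (5.2), their $\nu$-integrals over this interval are at most

$$C(z_1)\,v^C\exp\big(-y\,v^{-\vartheta-\iota/2}\big). \tag{5.5}$$

The sum of these bounds over $y=y_1,y_1+1,\dots$ decays faster than any power of $\ell$.

We may therefore replace the ratio by $E$ in the formula for $\mathcal AF_\zeta/F_\zeta$. By (5.2) and (5.4), which also controls the second derivative at $y=0$,

$$\frac{\mathcal AF_\zeta}{F_\zeta}=\big(\psi(\lambda)-r\lambda\big)+\gamma\big(\psi'(\lambda)-r\big)-\tfrac12\lambda'\psi''(\lambda)+O(\ell^{2\vartheta-1+5\iota}).$$

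The first bracket vanishes. Moreover, $\psi'-r=H/\lambda$ and $(B\circ r)'=\lambda\lambda'\psi''/(2H)$. Hence

$$\mathcal AF_\zeta/F_\zeta=-\zeta\,r^{-1-c_1}H/\lambda+O(\ell^{2\vartheta-1+5\iota}).$$

Since $r^{-1-c_1}H/\lambda=\ell^{2\vartheta-1+c_1+o(1)}$, condition (b) holds with $c=c_1/4$.

In the transversal case, $|F_\zeta'|$ decreases on $[R,\infty)$ and has logarithmic derivative $O(\ln R)$ on $[R,R+1]$. Also $r(R)|F'(R)|\sim\psi(\lambda_\varepsilon)F(R)$. This is (c), with the stated rate.

At a saddle, put $\kappa_0=\frac{\sqrt{a\omega}}{2\pi}e^{-S_\varepsilon-\Lambda_0/a-\Lambda_0/\omega}$. Since $r(R-w)\to\omega w$ locally in $C^2$, the functions $F_\zeta(R-w)/\kappa_0$ converge locally in $C^2$. By Lemma 5.3, the limit for $\zeta=0$ is asymptotic to $G$. The bounds (5.5), used at a fixed large $\ell$, control the long jumps uniformly in $\varepsilon$. So the generators converge too, and (d) holds. Lemma 5.2 completes the proof. □

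5.3. *Exponential tails. Proof of Theorem 2.4.* We have $\phi(\beta-s)=c_0/s+O(s^{\iota_0-1})$. So $\xi$ exists, and $e^{\Phi(\beta-s)}\sim e^\xi s^{-c_0}$. In particular, $\Phi$ has the growth required in Section 5.1. With $\theta=c_0/a$, we claim that

$$\Pi(z)\sim\frac{e^{\xi/a}}{\beta\,\Gamma(\theta)}z^{\theta-1}e^{-\beta z},\qquad G(w)\sim\frac{\Gamma(1+c_0/\omega)}{\omega\beta\,e^{\xi/\omega}}\,w^{-1-c_0/\omega}e^{\beta w}. \tag{5.6}$$

The second relation follows by substituting $\lambda=\beta-s/w$ in the definition of $G$.

For the first, write $M=M_1+M_2$ with independent summands, where $M_1$ is compound Poisson with Lévy density $1_{\{u>1\}}\bar\nu(u)/(au)$. Then $M_2$ has all positive exponential moments. Karamata's Tauberian theorem ([4], Theorem 1.7.1) gives

$$V_1(z):=\mathbf E[e^{\beta M_1};M_1\le z]\sim\frac{e^{\xi/a}z^\theta}{\Gamma(1+\theta)\,\mathbf Ee^{\beta M_2}}.$$

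The density $p_1$ of $M_1$ on $(1,\infty)$ satisfies

$$azp_1(z)=\mathbf E[\bar\nu(z-M_1);M_1<z-1]\sim c_0e^{-\beta z}V_1(z).$$

Integrating gives the tail of $M_1$. By dominated convergence, adding $M_2$ multiplies this tail asymptotically by $\mathbf Ee^{\beta M_2}$. This proves (5.6).

Now put $c_1=(\iota_0\wedge\theta)/2$, define $\Xi$ as before, and let

$$V(z)=\frac{e^{\xi/a}z^\theta}{\Gamma(1+\theta)}\exp\Big(c_0\int_0^z\Big(\frac1{r(y)}-\frac1{ay}\Big)dy\Big),\qquad V^{(\zeta)}=Ve^{\zeta\Xi},\quad\zeta\in\{0,1\}.$$

Then $r\,(V^{(\zeta)})'=(c_0+\zeta r^{-c_1})V^{(\zeta)}$, and $V(z)\ge cz^\theta$ for $z<R$. Set $F_\zeta(z)=\int_z^\infty\rho_\zeta$, where $\rho_\zeta=p$ below $z_1$ and $\rho_\zeta=e^{-\beta z}(V^{(\zeta)})'$ above $z_1$. At a saddle, multiply $\rho_\zeta$ by $\chi(w-z_1)$. We take $F=F_0$ and $F^*=F_1$.

For large $\ell$ we have $(\ln\rho_\zeta)'=-\beta+O(1/\ell)$. This gives admissibility, and (a) follows from (5.6). In the transversal case it also gives (c), with $\kappa_0=c_0e^{-\beta R}V(R)$.

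Insert $\bar\nu(u)=c_0e^{-\beta u}(1+O(u^{-\iota_0}))$ into (3.5), and split the error integral at $y=z-\ell/2$. We obtain

$$e^{\beta z}\mathcal AF_\zeta=-r\,(V^{(\zeta)})'+c_0V^{(\zeta)}+O(1+\ell^{-\iota_0}V)=\big(-\zeta r^{-c_1}+O(\ell^{-2c_1})\big)V^{(\zeta)}.$$

This gives (b).

At a saddle, locally uniformly in $w>0$,

$$V(R-w)\sim\frac{e^{\xi/a+c_0T_U}}{\Gamma(1+\theta)}\,R^{c_0/a+c_0/\omega}\,w^{-c_0/\omega}.$$

Let $\kappa_0$ be the stated rate divided by $\mathfrak c$. Then $F_\zeta(R-w)/\kappa_0$ converges locally in $C^2$, and by (5.6) the limit for $\zeta=0$ is asymptotic to $G$. For bounded $w$ and large $A$,

$$\int_A^\infty\bar\nu(u)\rho_\zeta(z-u)\,du\le Ce^{-\beta z}\big(1+V(z-A)\big)\le C\kappa_0\big(A^{-c_0/\omega}+o(1)\big).$$

By (3.4) the generators converge, so (d) holds. Lemma 5.2 completes the proof. □
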